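# A maximum-principle proof of the Perry–Wolfe theorem on null models for networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Perry and Wolfe proved that, for a sparse graph and any model in a broad class, the likelihood equation has a solution uniformly close to an explicit function of the degrees. We prove their theorem in one page, by maximizing the likelihood over a cube and looking at the largest and smallest coordinates of the error. The proof uses no second derivatives, matrices, iteration, concavity or fixed-point theorem. It needs one derivative of the model instead of three. It also relaxes the sparsity hypothesis to one that is optimal up to an absolute constant.

## 1. The theorem

Let $X$ be the adjacency matrix of a simple undirected graph on $\{1,\dots,n\}$, with degrees $d_i\ge1$ and degree sum $S=\sum_i d_i$. For $i\ne j$, let $\varepsilon_{ij}:\mathbb R^2\to\mathbb R$ satisfy $\varepsilon_{ij}(x,y)=\varepsilon_{ji}(y,x)$. The model with parameter $\alpha\in\mathbb R^n$ has edge probabilities and log-likelihood

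$$
p_{ij}=\exp\{\alpha_i+\alpha_j+\varepsilon_{ij}(\alpha_i,\alpha_j)\},\qquad
\ell(\alpha)=\sum_{i<j}\{X_{ij}\log p_{ij}+(1-X_{ij})\log(1-p_{ij})\}.
$$

The domain of $\ell$ is the set where all $p_{ij}<1$. The explicit estimate of $\alpha$ is

$$\tilde\alpha_i=\log\bigl(d_i/\sqrt S\bigr).$$

Throughout, $C_0\ge0$ is a constant and $K=C_0+1$. We write $\delta$ for the sparsity parameter called $\varepsilon_0$ in [6].

**Theorem (Perry and Wolfe [6, Theorem 1]).** *Suppose that each $\varepsilon_{ij}$ is smooth, and that it and its partial derivatives of orders one, two and three are bounded in absolute value by $C_0e^{x+y}$. Suppose that $1\le d_i^2\le\delta S$ for all $i$, where $\delta\le(15K)^{-2}$. Then $\nabla\ell=0$ has a solution $\hat\alpha$ with $\|\hat\alpha-\tilde\alpha\|_\infty\le10K\delta$.*

We prove the following stronger statement. Here $\varepsilon'_{ij}$ is the derivative of $\varepsilon_{ij}$ in its first argument.

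**Theorem 1.** *Suppose that each $\varepsilon_{ij}$ is continuously differentiable, with*

$$|\varepsilon_{ij}(x,y)|\le C_0e^{x+y},\qquad|\varepsilon'_{ij}(x,y)|\le C_0e^{x+y}.\tag{1}$$

*Suppose that $1\le d_i^2\le\delta S$ for all $i$, where $\delta\le(30K)^{-1}$. Then $\ell$ is defined on the cube*

$$Q=\{\alpha:\|\alpha-\tilde\alpha\|_\infty\le1/3\}$$

*and attains a maximum over $Q$. Every maximizer $\hat\alpha$ over $Q$ satisfies*

$$\nabla\ell(\hat\alpha)=0,\qquad\|\hat\alpha-\tilde\alpha\|_\infty<10K\delta.$$

Since $K\ge1$, we have $(15K)^{-2}\le(30K)^{-1}$. So Theorem 1 contains the Perry–Wolfe theorem, constants included.

### Previous work

The only earlier proof of the general theorem known to me is the original one [6]. It applies the Newton–Kantorovich theorem with the error bounds of Gragg and Tapia [3]. For this it approximates the Hessian by a diagonal-plus-rank-one matrix, inverts that matrix, controls the perturbation, and proves a Lipschitz bound on the Hessian. These estimates occupy nine lemmas, five of which are stated without proof. That argument also shows that Newton's method converges from $\tilde\alpha$, a fact that is not part of the theorem and is not reproved here.

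For the logistic link, or $\beta$-model, existence of the maximum likelihood estimate was studied by Chatterjee, Diaconis and Sly [2] and by Rinaldo, Petrović and Fienberg [7]. For this link Mehrdad [5, Proposition 6.5] recently gave a short elementary proof that

$$1-20\delta\le e^{\hat\alpha_i-\tilde\alpha_i}\le1+38\delta\qquad\text{when }\delta=\max_i d_i^2/S\le1/80.$$

His proposition assumes a strictly graphical degree sequence, and its proof starts from an existing solution of $d_i=\sum_{j\ne i}p_{ij}$. It does not cover the general theorem, where existence is part of the conclusion and the likelihood equation need not have this form.

### What is new

The main contribution is the proof in Section 2. It obtains existence and the error bound together, for the whole class of models, from one estimate of the first derivative of $\ell$. The only existence principle it uses is that a continuous function on a cube has a maximum.

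The statement also improves on [6] in three ways:

- The hypotheses on second and third derivatives are removed.
- The sparsity threshold has order $1/K$ instead of $1/K^2$. Section 4 shows that this order is optimal.
- The solution maximizes $\ell$ over a cube of fixed size.

The ingredients have precedents. Finding a root of the likelihood equation as an interior maximum is classical [4, Chapter 6]. Examining extreme coordinates is familiar for the $\beta$-model [1, 2, 5], and the quantity $e^\mu$ below is a normalization of the parameter sum used in [5]. Step 1 makes the Poisson heuristic of [6, Section 2.2] quantitative. No result from these sources is used in the proof.

## 2. Proof of Theorem 1

For $\alpha\in Q$, put

$$u=\alpha-\tilde\alpha,\qquad\mu=\log\sum_{j=1}^n\frac{d_j}{S}e^{u_j}.$$

The weights $d_j/S$ sum to one, so

$$\min_j u_j\le\mu\le\max_j u_j.\tag{2}$$

Set $c=2C_0\delta$ and $\theta=1-c-2\delta=1-2K\delta$. Then $14/15\le\theta<1$.

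**Step 1: the sign of the derivative.** Let $\alpha\in Q$. For all $i,j$, including $i=j$, put

$$q_{ij}=e^{\alpha_i+\alpha_j}=\frac{d_id_j}{S}e^{u_i+u_j},\qquad\text{so that}\qquad\sum_{j=1}^nq_{ij}=d_ie^{u_i+\mu}.$$

Since $e^{2/3}<2$ and $d_i\le d_id_j\le\delta S$,

$$q_{ij}\le2\delta,\qquad\frac{q_{ii}}{d_ie^{u_i+\mu}}=\frac{d_i}{S}e^{u_i-\mu}\le2\delta.$$

By (1), $|\varepsilon_{ij}|\le c$ and $|\varepsilon'_{ij}|\le c$. As $e^{-c}\ge1-c$, it follows that $(1-c)q_{ij}\le p_{ij}\le q_{ij}/(1-c)$. Summing over $j\ne i$ gives

$$\theta\le(1-c)(1-2\delta)\le\frac{\sum_{j\ne i}p_{ij}}{d_ie^{u_i+\mu}}\le\frac1{1-c}\le\frac1\theta.\tag{3}$$

Also $1-p_{ij}\ge1-2\delta/(1-c)=\theta/(1-c)>0$. Hence $\ell$ is continuously differentiable on a neighbourhood of $Q$, with

$$\partial_i\ell=\sum_{j\ne i}h_{ij}(X_{ij}-p_{ij}),\qquad h_{ij}=\frac{1+\varepsilon'_{ij}}{1-p_{ij}}\in\Bigl[1-c,\frac{1-c^2}{\theta}\Bigr]\subseteq\Bigl[\theta,\frac1\theta\Bigr].$$

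Using (3) and $\sum_{j\ne i}X_{ij}=d_i$, we obtain

$$\theta-\theta^{-2}e^{u_i+\mu}\le\frac{\partial_i\ell}{d_i}\le\theta^{-1}-\theta^2e^{u_i+\mu}.$$

Thus, with $\eta=3\log(1/\theta)>0$,

$$u_i+\mu>\eta\ \Longrightarrow\ \partial_i\ell<0,\qquad\quad u_i+\mu<-\eta\ \Longrightarrow\ \partial_i\ell>0.\tag{4}$$

**Step 2: the extreme coordinates.** By compactness, $\ell$ has a maximizer over $Q$. Let $\hat\alpha$ be any maximizer, and evaluate $u$ and $\mu$ there.

Let $u_i$ be the largest coordinate of $u$, and suppose that $u_i+\mu>\eta$. Then $u_i>0$ by (2), so decreasing $\hat\alpha_i$ slightly keeps us in $Q$. By (4) this increases $\ell$, a contradiction. Likewise, if the smallest coordinate $u_k$ satisfied $u_k+\mu<-\eta$, it would be negative, and increasing $\hat\alpha_k$ slightly would increase $\ell$ within $Q$. Together with (2), this shows that

$$-\eta\le\min_j u_j+\mu\le2\mu\le\max_j u_j+\mu\le\eta.$$

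Therefore, for every $j$,

$$|u_j|\le|u_j+\mu|+|\mu|\le\frac32\eta\le\frac92\cdot\frac{1-\theta}{\theta}=\frac{9K\delta}{\theta}<10K\delta\le\frac13.$$

This is the required bound. It also places $\hat\alpha$ in the interior of $Q$, so $\nabla\ell(\hat\alpha)=0$. ∎

The main theorem is now proved. The remaining sections give consequences and a sharpness example.

## 3. Consequences

We first recover both corollaries of [6], the second with constant $25$ in place of $49$. Put $\tilde p_{ij}=d_id_j/S$ and $\hat p_{ij}=p_{ij}(\hat\alpha)$. Let $\tilde\ell$ and $\hat\ell$ be the Bernoulli log-likelihoods of $X$ under these two sets of probabilities.

**Corollary 2.** *In Theorem 1, suppose also that $K\delta\le1/225$, as holds under the hypotheses of [6]. Then*

$$|\hat p_{ij}-\tilde p_{ij}|\le24K\delta\,\tilde p_{ij},\qquad|\hat\ell-\tilde\ell|\le25K\delta\,|\tilde\ell|.$$

*Proof.* We have

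$$|\log(\hat p_{ij}/\tilde p_{ij})|\le|u_i|+|u_j|+c\le22K\delta<0.1.$$

The first claim follows because $|e^t-1|\le1.06|t|$ for $|t|\le0.1$.

For the second claim, compare the log-likelihoods term by term. Note that $\tilde p_{ij}\le\delta$ and, by the first claim, $\hat p_{ij}\le2\delta$. For an edge, the two terms differ by at most $22K\delta\le22K\delta\,|\log\tilde p_{ij}|$. For a non-edge, the mean value theorem bounds the difference by

$$\frac{24K\delta\,\tilde p_{ij}}{1-2\delta}\le25K\delta\,|\log(1-\tilde p_{ij})|.$$

All terms of $\tilde\ell$ are negative, so summing proves the claim. ∎

For the three links singled out in [6], the solution is the global maximum likelihood estimate. Write $q=e^{\alpha_i+\alpha_j}$.

**Corollary 3.** *The log link $p=q$, the logistic link $p=q/(1+q)$ and the complementary log-log link $p=1-e^{-q}$ satisfy (1) with $C_0=0$, $1$ and $1/2$, respectively. For each, under the degree hypothesis of Theorem 1, $\hat\alpha$ is the unique critical point and the unique global maximizer of $\ell$.*

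*Proof.* For the log link, $\varepsilon=0$. For the logistic link, $\varepsilon=-\log(1+q)$ and $\varepsilon'=-q/(1+q)$ both lie in $[-q,0]$. For the third link, $e^\varepsilon=\int_0^1e^{-qt}\,dt$, which lies in $[e^{-q/2},1]$ by Jensen's inequality. Moreover, $-\varepsilon'/q$ is the mean of the decreasing density on $[0,1]$ proportional to $e^{-qt}$, so it lies in $[0,1/2]$. This proves (1) in each case.

It remains to show that $\ell$ is strictly concave on its domain, which is convex. The derivatives of $\log p$ with respect to $\alpha_i+\alpha_j$ are $1$, $1/(1+q)$ and $q/(e^q-1)$, all nonincreasing. Those of $\log(1-p)$ are $-q/(1-q)$, $-q/(1+q)$ and $-q$, all strictly decreasing. So $\ell$ is strictly concave in a direction $v$ unless $v_i+v_j=0$ for every non-edge $ij$.

The maximum degree $\Delta$ satisfies $\Delta^2\le\delta S\le\delta n\Delta$. Hence $1\le\Delta\le n/30$, and $2(\Delta+1)<n$. Every vertex $i$ therefore lies in a triple $i,j,k$ of pairwise non-adjacent vertices. The equations $v_i+v_j=v_i+v_k=v_j+v_k=0$ force $v_i=0$, so $v=0$. ∎

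In particular, for the logistic link and $\delta\le1/60$, the maximum likelihood estimate exists and satisfies

$$1-20\delta\le e^{\hat\alpha_i-\tilde\alpha_i}\le\frac1{1-20\delta}\le1+30\delta.$$

This contains the parameter bound of [5] quoted in Section 1.

## 4. Sharpness

Both the sparsity threshold and the error bound of Theorem 1 are optimal up to absolute constants, even under the stronger smoothness assumption of [6].

**Proposition 4.** *Let $X$ be a perfect matching on $n$ vertices, and let $\delta=1/n$. Let $C_0\ge1$ and $\varepsilon_{ij}(x,y)=-\log(1+C_0e^{x+y})$. Then $\varepsilon_{ij}$ and its partial derivatives up to order three are bounded in absolute value by $C_0e^{x+y}$. If $K\delta\ge1$, the likelihood equation has no solution. If $K\delta<1$, every solution satisfies $\|\alpha-\tilde\alpha\|_\infty\ge K\delta/2$.*

*Proof.* Clearly $|\varepsilon_{ij}|\le C_0e^{x+y}$. With $\sigma=C_0e^{x+y}/(1+C_0e^{x+y})$, the partial derivatives of orders one, two and three are $-\sigma$, $-\sigma(1-\sigma)$ and $-\sigma(1-\sigma)(1-2\sigma)$. Each has absolute value at most $\sigma\le C_0e^{x+y}$.

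In the notation of Section 2, for every $\alpha\in\mathbb R^n$,

$$p_{ij}=\frac{q_{ij}}{1+C_0q_{ij}}<1,\qquad h_{ij}=\frac1{1+(C_0-1)q_{ij}}.$$

Suppose that $\nabla\ell(\alpha)=0$. Choose $k$ with $\alpha_k$ smallest, and let $i$ be its partner in the matching. Then $h_{ij}\le h_{ik}$ for all $j\ne i$, so

$$0=\partial_i\ell=h_{ik}-\sum_{j\ne i}h_{ij}p_{ij}\ge h_{ik}\Bigl(1-\sum_{j\ne i}p_{ij}\Bigr).$$

Hence $p_{ij}\ge1/(n-1)$ for some $j\ne i$. Since $1/p_{ij}=C_0+ne^{-u_i-u_j}$, this says that

$$e^{-u_i-u_j}\le1-K\delta.$$

That is impossible if $K\delta\ge1$. Otherwise it gives $2\|u\|_\infty\ge-\log(1-K\delta)\ge K\delta$. ∎

## References

1. A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, *Random Structures & Algorithms* 42 (2013), 301–348.
2. S. Chatterjee, P. Diaconis and A. Sly, Random graphs with a given degree sequence, *Annals of Applied Probability* 21 (2011), 1400–1435.
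3. W. B. Gragg and R. A. Tapia, Optimal error bounds for the Newton–Kantorovich theorem, *SIAM Journal on Numerical Analysis* 11 (1974), 10–13.
4. E. L. Lehmann and G. Casella, *Theory of Point Estimation*, 2nd ed., Springer, 1998.
5. B. Mehrdad, An $L\log L$ theory of sparse graph convergence, arXiv:2611.02187 (2026).
6. P. O. Perry and P. J. Wolfe, Null models for network data, arXiv:1201.5871 (2012).
7. A. Rinaldo, S. Petrović and S. E. Fienberg, Maximum likelihood estimation in the $\beta$-model, *Annals of Statistics* 41 (2013), 1085–1110.
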